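\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\szz}{\sigma_{zz}}
\newcommand{\sxx}{\sigma_{xx}}
\newcommand{\sxz}{\sigma_{xz}}
\newcommand{\ep}{\epsilon}
\newcommand{\R}{\mathcal{R}}

\begin{document}

\title{Stress response function of a layer that stiffens with depth:\\
an exact lower bound and its consequences for sand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Homogeneous isotropic elasticity does not fit the bottom pressure measured
under a locally loaded layer of sand. Sand under its own weight is not
homogeneous, however: its moduli grow with depth according to a poorly known
law. We prove an explicit lower bound on every Fourier component of the
response, valid for an infinite-dimensional class of such laws. The class
contains all powers of the depth with exponents between $0$ and $1$, and allows
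a variable Poisson coefficient and an extra vertical stiffness. The bound is
optimal for incompressible layers. It implies that the pressure is largest
right below the load, where it always exceeds the Boussinesq value. The profile
reported for dense sand lies below that value, so it is incompatible with the
whole class. By contrast, the high peak of loose sand is within reach of an
ordinary square-root law.
\end{abstract}

\noindent
\underline{PACS numbers}: 46.25.-y Static elasticity; 45.70.Cc Static sandpiles.

\section{Introduction}

The pressure transmitted through a granular layer by a localized force is a
standard test of the models of granular statics. Hyperbolic models \cite{bcc}
predict a ring, whereas disordered sand shows one central peak \cite{RC}.
Serero et al.\ \cite{Serero} made the test quantitative. They solved the
problem of a homogeneous isotropic layer on a rigid base, and found that no
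admissible Poisson coefficient reproduces their data. Dense sand gives too
broad a profile and loose sand a somewhat too narrow one.

Later work has mostly attributed the discrepancy to anisotropy. Anisotropic
elasticity gives broad, narrow and even double peaks \cite{GG,Otto}. It accounts
for the measurements qualitatively, but with too many parameters to be decisive
\cite{Atman}. Simulated isotropic packings without gravity do follow isotropic
elasticity \cite{Gland}.

What \cite{Serero} rejects, though, is isotropy \emph{together with}
homogeneity, and the second assumption is doubtful from the start. The moduli
of a packing grow with the confining pressure, with an exponent $1/3$ in Hertz
theory, closer to $1/2$ in real sands \cite{Goddard}, and up to $2/3$ near
jamming \cite{OHern}. Under gravity they vary by a large factor across the
layer. Soil mechanics has long dealt with this. Fr\"ohlich \cite{Frohlich}
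related stiffening with depth to a concentration of the stress below the load.
Solutions exist for power-law half-spaces \cite{Booker}, and for an
incompressible soil whose modulus is linear in the depth, either semi-infinite
\cite{Gibson} or of finite thickness \cite{GBA}. Any given profile can be
treated numerically \cite{Rowe}, and the point-load problem has been computed
for a nonlinear Hertz-like law \cite{Brauer}.

These results concern prescribed laws, and cannot exclude a law that one has
not tried. Nor can one argue that stiffening always sharpens the response,
because we shall see that this is false. To our knowledge, no bound on the
response that holds for unknown depth profiles has been given. In this paper we
establish one. It extends the negative conclusion of \cite{Serero} for dense
sand from a one-parameter family of media to a class with three free functions.

Section \ref{exp} recalls the experimental facts. Section \ref{elastic} states
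the bound and the idea of its proof, and section \ref{fits} confronts it with
the measurements. We discuss its limits in section \ref{conclu}. The complete
proof is in appendix \ref{proof}, and three particular laws are worked out in
appendix \ref{laws}.

\section{The experimental facts}
\label{exp}

In \cite{Serero}, a layer of sand of thickness $h$ rests on a rough rigid
plate. A small vertical force is applied at the surface, and the linear
response $P(r)$ of the bottom pressure is recorded at horizontal distance $r$.
The profile is normalized to a unit total force. We use the following findings
of that paper.

(a) For each preparation, $h^2P$ is a function of $r/h$ for $h$ between about
$30$ and $60$ mm.

(b) The dense profile is broader and lower, and the loose one narrower and
higher, than the Boussinesq profile of a homogeneous half-space. The latter has
\be
\label{bouss}
h^2P(0)=\frac{3}{2\pi}\simeq0.477 .
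\ee
The dense peak is about half the loose one.

(c) The loose profile is well described by the formula for a homogeneous layer
if one inserts the forbidden Poisson coefficient $\nu=0.58$.

\section{Elastic calculations}
\label{elastic}

The layer occupies $0\le z\le h$, with $z$ pointing downwards. Its Lam\'e
coefficients $\lambda$ and $\mu$ depend on $z$, and we work with the compliances
\be
c=\frac1\mu,\qquad \beta=\frac1{\lambda+\mu}=(1-2\nu)\,c .
\ee
We take $c>0$ and $\beta$ twice continuously differentiable on $[0,h]$, and
$0\le\nu(z)\le\frac12$. A surface pressure $\cos qx$ produces a plane strain.
With stresses counted positive in compression, Hooke's law reads
\be
\label{hooke}
\begin{aligned}
u_{xx}&=-\tfrac c4(\sxx-\szz)-\tfrac\beta4(\sxx+\szz),\qquad
u_{xz}=-\tfrac c2\,\sxz,\\
u_{zz}&=+\tfrac c4(\sxx-\szz)-\tfrac\beta4(\sxx+\szz)+\tfrac\chi2\,\szz .
\end{aligned}
\ee
The material is isotropic for $\chi=0$. A continuous function $\chi(z)\ge0$
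raises the vertical Young modulus and leaves the other compliances unchanged,
which is a simple form of gravity-induced anisotropy. It is restricted only by
the positivity of the energy, which requires $\chi\le2c\beta/(c+\beta)$.

The surface carries no shear, and the displacement vanishes at $z=h$. The
pressure on the base is then $T(k)\cos qx$, where $k=qh$. By superposition, the
three-dimensional response to a unit point force is
\be
\label{hankel}
h^2P(r)=\frac1{2\pi}\int_0^\infty dk\;k\,T(k)\,J_0(kr/h).
\ee

We make two assumptions on the depth dependence:
\begin{itemize}
\item[(H1)] $z\,c(z)$ is non-decreasing and concave;
\item[(H2)] $\beta(z)$ is non-increasing and convex, and $z\,\beta(z)$ is
non-decreasing.
\end{itemize}
They describe moduli that grow regularly with depth, and at most linearly.
(H1) holds for $\mu\propto(z+z_0)^n$ with any $z_0>0$ and $0\le n\le1$, since
for $c=(z+z_0)^{-n}$,
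\[
\frac{d(zc)}{dz}=\frac{(1-n)z+z_0}{(z+z_0)^{n+1}},\qquad
\frac{d^2(zc)}{dz^2}=-n\,\frac{(1-n)z+2z_0}{(z+z_0)^{n+2}} .
\]
(H2) holds if $\beta=0$, and whenever $\lambda+\mu$ is concave and
non-decreasing. The shear and bulk moduli may thus have different exponents.
The conditions are linear, so any positive combination of admissible
compliances is admissible. Pure powers of $z$ are understood as the limit
$z_0\to0$, to which the bounds below carry over.

\medskip\noindent
\textbf{Theorem.} \emph{Assume (H1) and (H2). Let $\ep=1-2\nu(h)$ and
$I(k)=2\int_0^k\sinh^2t\;dt/t$. Then for every $k>0$,}
\be
\label{bound}
T(k)\;\ge\;L_\ep(k)=
\frac{(1+\ep)\,k\,(k\cosh k+\ep\sinh k)}
{k^2+\ep k\sinh2k+(k^2+\ep^2)\,I(k)}\;>\;0 .
\ee
\emph{Consequently $P(r)<P(0)$ for all $r>0$, and}
\be
\label{peak}
h^2P(0)\;\ge\;\frac1{2\pi}\int_0^\infty dk\;k\,L_\ep(k)\;\ge\;
\frac{3\,[7\zeta(3)+2G]}{20\pi}=0.489\ldots\;>\;\frac3{2\pi},
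\ee
\emph{where $G$ is Catalan's constant.}
\medskip

The bound involves the material only through its Poisson coefficient at the
base. For $\nu=\frac12$ it cannot be improved at any $k$, because
$L_0=\cosh k/(1+I)$ is the exact response of the Gibson layer $\mu\propto z$
(appendix \ref{laws}). For every other $\nu$ it is optimal as $k\to\infty$.
Indeed the homogeneous solution of \cite{Serero} can be written
\be
\label{hom}
T_{\rm hom}=\frac{2(1-\nu)\,[2(1-\nu)\cosh k+k\sinh k]}
{4(1-\nu)^2+(3-4\nu)\sinh^2k+k^2},
\ee
and both $T_{\rm hom}$ and $L_\ep$ are asymptotic to
$\frac{4(1-\nu)}{3-4\nu}\,ke^{-k}$.

The proof uses a stress field of Gibson's soil as a trial field in the unknown
layer. This field is in equilibrium, but the strains it produces there are not
compatible. By Betti reciprocity, the resulting error on $T$ is the
incompatibility weighted by the pressure of an adjoint problem. Assumptions
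(H1) and (H2) give the incompatibility a fixed sign. The remaining difficulty
is the sign of the adjoint pressure, since elasticity has no general maximum
principle. We obtain it from a phase-angle argument of the kind used in
Sturm--Pr\"ufer oscillation theory.

\section{A quantitative comparison}
\label{fits}

The decimal values in this section come from the hand quadrature described in
appendix \ref{laws}. They are estimates, and the theorem does not depend on
them. We have not reanalysed the raw data.

Consider first the dense packing. By (b) its peak is below the value
(\ref{bouss}), while by (\ref{peak}) every admissible layer has its peak above
it. No choice of $\mu(z)$, $\nu(z)$ and $\chi(z)$ obeying (H1) and (H2) can
therefore reproduce the reported profile, even if the choice is changed for
each thickness.

The gap is larger than the closed form in (\ref{peak}) suggests. The integral
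of $L_\ep$ itself gives the lower bounds $0.55$, $0.54$ and $0.55$ for
$\nu(h)=0$, $\frac14$ and $\frac12$. Facts (b) and (c), with table \ref{tab},
put the dense peak near $0.4$. Note that the Gibson layer has $h^2P(0)\simeq0.55$,
against $0.75$ for a homogeneous layer with the same $\nu$. Stiffening with
depth can thus \emph{lower} the peak by a quarter, and the homogeneous
calculation could not have settled the question.

The finite size of the apparatus is easily included. Model the piston and the
probe as uniform discs of the same radius $a$. They multiply $T$ by
$[2J_1(qa)/qa]^2$, which is non-negative and at least $1-q^2a^2/4$, so
(\ref{bound}) can still be integrated. The mean of $k^2$ with weight $kL_\ep$
is at most about $12$, and the bound drops by a fraction of at most about
$3a^2/h^2$. For an area of $1$ cm$^2$ it becomes about $0.52$ at $h=60$ mm and
$0.48$ at $h=30$ mm. Both values remain above the dense peak.

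\begin{table}[t]
\centering
\begin{tabular}{lccc}
\hline
 & $r=0$ & $r=h/2$ & $r=h$\\
\hline
homogeneous, $\nu=0.5$ & 0.75 & 0.37 & 0.06\\
homogeneous, $\nu=0.58$ (fit of loose sand in \cite{Serero}) & 0.83 & 0.39 & 0.05\\
$\mu\propto z^{1/2}$, $\nu=0.2$, $\chi=0$ & 0.81 & 0.39 & 0.07\\
\hline
\end{tabular}
\caption{\small Estimated values of $h^2P(r)$ on a rough rigid base.\label{tab}}
\end{table}

The loose packing is a different matter. Table \ref{tab} compares the curve
$\nu=0.58$ with a stable isotropic layer having the usual parameters of a sand,
$\mu\propto z^{1/2}$ and $\nu=0.2$. This layer has no intrinsic length, so it
obeys the scaling (a) exactly. At the three radii shown, the two profiles
differ by about $3\%$ of the peak or less. This is not a fit to the data. It
does suggest that the value $\nu>\frac12$, left unexplained in \cite{Serero},
mimics the stress concentration described by Fr\"ohlich.

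\section{Discussion and conclusions}
\label{conclu}

The two discrepancies found in \cite{Serero} do not have the same status. The
height of the loose peak is no evidence against isotropy, since the ordinary
pressure dependence of the moduli can produce it. The dense peak is out of
reach of every law in our class, which contains the power laws usually
proposed for sand. An extra vertical stiffness does not help either.

Some restriction on the growth of the moduli is necessary. We show in appendix
\ref{laws} that for an isotropic layer with $\mu\propto e^{z/\ell}$ and
$0<\nu<\frac12$,
\be
\label{wave}
T(k)\to\cos(\sqrt K\,k)\quad\mbox{as }\ell/h\to0,\qquad K=\frac\nu{1-\nu}.
\ee
This is the transfer function of the hyperbolic closure $\sxx=K\szz$ of
\cite{bcc}. Each slice rests on a much stiffer one and cannot expand sideways.
The response is then a ring with a negative central pressure. The theorem would
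thus be false if one only assumed that the moduli increase with depth, and a
ring can arise in a material that is isotropic at every point.

Within linear elasticity, the dense data require an ingredient outside our
class. One candidate is an anisotropy other than $\chi$. Another is an irregular
or non-monotonic profile, such as the crusts that tamping in successive layers
may leave. Our result does not choose between them. It also leaves open the
best constant in (\ref{peak}), which lies between the minimum over $\ep$ of the
integral and the Gibson value $0.55$.

\appendix

\section{Appendix: proof of the theorem}
\label{proof}

We set $t=qz\in[0,k]$ and denote $d/dt$ by a prime. (H1) and (H2) keep their
form in this variable. Force balance is solved by
\be
\szz=f\cos qx,\qquad\sxz=-f'\sin qx,\qquad\sxx=-f''\cos qx .
\ee
For any function $f(t)$ we define
\be
\label{defs}
\begin{gathered}
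M_f=\tfrac12(f-f''),\qquad N_f=\tfrac12(f+f''),\\
U_f=cN_f-\beta M_f,\qquad W_f=U_f'-2cf',\qquad
\R f=W_f'+cN_f+\beta M_f-\chi f .
\end{gathered}
\ee
The displacements $u_x=U_f\sin(qx)/2q$ and $u_z=W_f\cos(qx)/2q$ satisfy the
first line of (\ref{hooke}). They satisfy the second if and only if $\R f=0$.
Since $(c+\beta)f''=2U_f-(c-\beta)f$, this equation is a regular first-order
linear system for $(f,f',U_f,W_f)$. The boundary conditions are
\be
\label{bc}
f(0)=1,\qquad f'(0)=0,\qquad U_f(k)=W_f(k)=0,
\ee
and $T=f(k)$. Two integrations by parts give
\be
\label{green}
\int_0^t\phi\,\R f=\big[\phi W_f-\phi'U_f\big]_0^t+
\int_0^t\big(2c\,\phi'f'+2cN_\phi N_f+2\beta M_\phi M_f-\chi\phi f\big).
\ee
The last integral is symmetric in $\phi$ and $f$.

\subsection*{Solutions with a free surface}

Call $\phi$ \emph{free} if $\R\phi=0$ and $\phi(0)=\phi'(0)=0$. Since
$\phi=M_\phi+N_\phi$, the restriction on $\chi$ and the Cauchy--Schwarz
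inequality give $\chi\phi^2\le2cN_\phi^2+2\beta M_\phi^2$. By (\ref{green}), a
non-zero free solution therefore obeys
\be
\label{energy}
(\phi'U_\phi-\phi W_\phi)(t)\ge2\int_0^tc\,\phi'^2>0\qquad(t>0).
\ee
Let $\phi_1$ and $\phi_2$ be the free solutions with $(U,W)=(1,0)$ and $(0,1)$
at $t=0$, and write $U_i$, $W_i$ for their displacements. Then for $t>0$,
\be
\label{dets}
\phi_1\phi_2'-\phi_2\phi_1'>0,\qquad
\phi_1U_2-\phi_2U_1>0,\qquad
D=U_1W_2-U_2W_1>0 .
\ee
Indeed, if one of these determinants vanished at some $t$, a non-zero free
solution would have $(\phi,\phi')$, $(\phi,U)$ or $(U,W)$ equal to $(0,0)$
there. Each case contradicts (\ref{energy}). The signs follow from the behaviour
at small $t$, where $U_1\to1$, $U_2\sim t$, $D\to1$, $\phi_1\sim t^2/(c+\beta)$
and $\phi_2\sim t^3/[3(c+\beta)]$. In particular $D(k)\neq0$, so the problem
(\ref{bc}) has a unique solution.

\subsection*{Reciprocity}

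The adjoint pressure is the free solution
\be
\label{adj}
\psi(t)=\frac{U_2(k)\,\phi_1(t)-U_1(k)\,\phi_2(t)}{D(k)} .
\ee
It has $U_\psi(k)=0$, $W_\psi(k)=-1$ and $W_\psi(0)=-U_1(k)/D(k)$. Let $f$ be
any function with $f'(0)=0$ and $U_f(k)=0$. Writing (\ref{green}) for
$(\psi,f)$ and for $(f,\psi)$ and subtracting, we get
\be
\label{betti}
\frac{U_1(k)}{D(k)}\,f(0)=f(k)+\psi(k)\,W_f(k)-\int_0^k\psi\,\R f .
\ee
Applied to the solution of (\ref{bc}), this gives
\be
\label{TUD}
T=U_1(k)/D(k).
\ee

\subsection*{The trial field}

Write $S=\sinh k$ and $C=\cosh k$, and recall that
$\ep=\beta(k)/c(k)\in[0,1]$. Define $v$ and $w$ on $[0,k]$ by
\be
\label{vw}
w'=-v,\qquad v'=-w-\frac{2\sinh t}t,\qquad
v(k)=\ep\,\frac{kC+\ep S}{k^2+\ep^2},\qquad
w(k)=\ep\,\frac{kS-\ep C}{k^2+\ep^2},
\ee
and take
\be
f=\cosh t+w+tv .
\ee
Differentiation gives $f'=-\sinh t-tw$, so that $f'(0)=0$. With $M=M_f$, it
also gives
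\be
N_f=tv,\qquad M=\cosh t+w,\qquad M'=\sinh t-v,\qquad M''-M=\frac{2\sinh t}t .
\ee
Inserting these in (\ref{defs}), we find
\begin{align}
U_f&=tc\,v-\beta M,\label{Uf}\\
W_f&=(tc)'v-\beta'M+\big[\,tc\,w+\beta v-\beta\sinh t\,\big],\label{Wf}\\
\R f&=\big[(tc)''+2\beta'\big]v-\beta''M
-2\big[(tc)'+(t\beta)'\big]\frac{\sinh t}t-\chi f .\label{Rf}
\end{align}

The functions $v$, $M$ and $f$ are non-negative. To see this, note that
$v(k)\ge0$, and that $w(k)+1\ge0$ because $kS\ge C-1$ and $\ep\le1$. By
(\ref{vw}),
\[
-(w+1)'=v,\qquad-v'=(w+1)+\Big(\frac{2\sinh t}t-1\Big).
\]
All coefficients and sources on the right are non-negative, so $v$ and $w+1$
stay non-negative as $t$ decreases from $k$. Hence $M\ge0$ and $f=M+tv\ge0$.

By (H1) and (H2), every term of (\ref{Rf}) is now non-positive. The end values
in (\ref{vw}) were chosen so that $kv=\ep M$ and $kw+\ep v=\ep S$ at $t=k$.
There, (\ref{Uf}) and the bracket of (\ref{Wf}) vanish. Thus
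\be
\label{signs}
\R f\le0\ \mbox{ on }[0,k],\qquad U_f(k)=0,\qquad W_f(k)\ge0 .
\ee
Finally, $(w\cosh t+v\sinh t)'=-2\sinh^2t/t$ gives $w(0)=w(k)C+v(k)S+I$.
Therefore
\be
f(0)=1+I+\frac{\ep\,(k\sinh2k-\ep)}{k^2+\ep^2},\qquad
f(k)=(1+\ep)\,\frac{k\,(kC+\ep S)}{k^2+\ep^2}.
\ee
Both are positive, and $f(k)/f(0)=L_\ep(k)$. Combining (\ref{betti}),
(\ref{TUD}) and (\ref{signs}), we have shown that
\be
\label{cond}
\psi\ge0\ \mbox{ on }[0,k]\quad\Longrightarrow\quad
\frac{U_1(k)}{D(k)}=T\ge L_\ep(k)>0 .
\ee

\subsection*{Sign of the adjoint pressure}

By (\ref{dets}), the vectors $(\phi_1,\phi_2)$ and $(U_1,U_2)$ do not vanish
for $t>0$. Let $\theta(t)$ and $\alpha(t)$ be their continuous polar angles,
both tending to $0$ as $t\to0$. The first inequality in (\ref{dets}) says that
$\theta$ increases. The second says that $\sin(\alpha-\theta)>0$, so that
$0<\alpha-\theta<\pi$ by continuity.

According to (\ref{adj}), $\psi(t)$ has the sign of
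$\sin[\alpha(k)-\theta(t)]$. For $0<t\le k$ we have
\[
0<\alpha(k)-\theta(k)\le\alpha(k)-\theta(t)<\alpha(k).
\]
Hence $\psi\ge0$ on $[0,k]$ as soon as $\alpha(k)\le\pi$.

Suppose that $\alpha(k_1)=\pi/2$ for some $k_1\le k$, and place the rigid base
at $t=k_1$. The truncated layer satisfies all our assumptions and has the same
$\phi_1$ and $\phi_2$. Its adjoint pressure is non-negative, since
$\pi/2\le\pi$. Then (\ref{cond}), applied to that layer, gives $U_1(k_1)>0$,
which contradicts $\cos\alpha(k_1)=0$. So $\alpha<\pi/2$ on all of $[0,k]$.
Thus $\psi\ge0$, and (\ref{cond}) proves (\ref{bound}).

\subsection*{The central pressure}

As $T>0$ and $J_0(x)<1$ for $x>0$, equation (\ref{hankel}) gives $P(r)<P(0)$.
It also gives the first inequality in (\ref{peak}). For the second we bound $I$
in two ways. From $\sinh t/t\le\cosh t$ we get $I\le S^2$. From the power
series of $I$ we get
\[
\tfrac43SC-k(1+I)=\frac k3+\sum_{j\ge1}\Big(\frac16-\frac1{4j}\Big)
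\frac{(2k)^{2j+1}}{(2j+1)!}\ge\frac k3-\frac{k^3}9+\frac{k^5}{90}
=\frac k{90}\big[(k^2-5)^2+5\big]>0 .
\]
Put $A=(1+\ep)kC+\ep S$ and $B=(\frac43+2\ep)kC$, so that $A\le B$. Then
\be
L_\ep\ge\frac kS\,\frac{A+\ep^2S}{B+\ep^2S}\ge\frac kS\,\frac AB
=\frac{(1+\ep)\,k/\sinh k+\ep/\cosh k}{\frac43+2\ep}.
\ee
Using $\int_0^\infty k^2dk/\sinh k=\frac72\zeta(3)$ and
$\int_0^\infty k\,dk/\cosh k=2G$, we obtain
\be
\int_0^\infty dk\;k\,L_\ep\ge
\frac{\frac72\zeta(3)(1+\ep)+2G\ep}{\frac43+2\ep}.
\ee
The right side is monotonic in $\ep$. It equals $3.155\ldots$ at $\ep=0$ and
$\frac3{10}[7\zeta(3)+2G]=3.073\ldots$ at $\ep=1$. This completes the proof.

\section{Appendix: three particular laws}
\label{laws}

In this appendix $\chi=0$ and $\nu$ is constant. With $K=\nu/(1-\nu)$, the
equation $\R f=0$ reads
\be
\label{sys}
f''+Kf=(1+K)\mu U,\qquad U'=W+2f'/\mu,\qquad W'=-KU-(1-K)f/\mu .
\ee
A constant factor in $\mu$ has no effect on $T$.

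\subsection*{The Gibson layer}

This solvable case is classical \cite{Gibson,GBA}, and we only check that it
attains the bound. Take $\nu=\frac12$ and $\mu=t+\delta$. Put
$Q=\sinh t+b\cosh t$, and let $w$ solve $w''-w=2Q/\mu$ with $w(k)=w'(k)=0$.
Then $f=Q'+w-\mu w'$, $U=-w'$ and $W=w$ solve (\ref{sys}), with $f'=-Q-\mu w$.
Moreover
\[
w(0)=2\int_0^k\frac{Q\sinh t}{t+\delta}\,dt,\qquad
w'(0)=-2\int_0^k\frac{Q\cosh t}{t+\delta}\,dt .
\]
The condition $f'(0)=0$ reads $b=-\delta w(0)$. Hence $b=O(\delta)$, and
$w'(0)$ stays bounded as $\delta\to0$. It follows that
$T=f(k)/f(0)\to\cosh k/(1+I)=L_0$.

\subsection*{Exponential growth}

Let $\mu=e^{\gamma t}$ with $\gamma=1/q\ell$, and $0<K<1$. The functions
$y_1=\mu U$ and $y_2=\mu W$ vanish at $t=k$ and obey
\[
y_1'=\gamma y_1+y_2+2f',\qquad y_2'=\gamma y_2-Ky_1-(1-K)f .
\]
Integrating from $k$ gives, for $\gamma>1$,
\[
\sup(|y_1|,|y_2|)\le\frac2{\gamma-1}\,\sup(|f|,|f'|),
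\]
where the suprema are over $[0,k]$. The first equation of (\ref{sys}), with
$f(0)=1$ and $f'(0)=0$, then yields $f=\cos\sqrt Kt+O(1/\gamma)$ at fixed $k$.
This is (\ref{wave}).

To pass to real space, let $H=(1-K)U_\psi^2+2W_\psi^2$. By (\ref{sys}) and
(\ref{energy}),
\[
H'=(2-6K)U_\psi W_\psi+\frac{4(1-K)}\mu(\psi'U_\psi-\psi W_\psi)\ge-2\kappa H,
\]
with a constant $\kappa$ that depends only on $K$. Since $H(k)=2$ and
$H(0)\ge2T^2$, we have $|T|\le e^{\kappa k}$ for every $\ell$. For a Gaussian
overload, dominated convergence in (\ref{hankel}) shows that $P$ tends
uniformly to the hyperbolic response. The central value of the latter tends to
$-1/(2\pi Kh^2)$ as the overload is made narrow.

\subsection*{Power laws and numerical values}

For $\mu=t^n$, the free solutions are series $f=t^n\sum f_jt^j$,
$U=\sum a_jt^j$, $W=\sum b_jt^j$, with $f_0=f_1=0$ and
\be
\begin{aligned}
(j+2+n)(j+1+n)\,f_{j+2}&=(1+K)a_j-Kf_j,\\
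(j+1)\,a_{j+1}&=b_j+2(j+1+n)f_{j+1},\\
(j+1)\,b_{j+1}&=-Ka_j-(1-K)f_j .
\end{aligned}
\ee
For $n=\frac12$ and $\nu=0.2$, equation (\ref{TUD}) becomes
\[
T=\frac{1+0.7083k^2+0.07899k^4+0.003281k^6+6.98\times10^{-5}k^8+\cdots}
{1+0.8333k^2+0.16071k^4+0.01719k^6+1.056\times10^{-3}k^8+\cdots}.
\]
The first values of this function and of the bound are:
\begin{center}
\begin{tabular}{lccccccc}
\hline
$k$ & 1 & 2 & 3 & 4 & 5 & 6 & 7\\
\hline
$T$ & 0.890 & 0.640 & 0.378 & 0.194 & 0.092 & 0.042 & 0.018\\
$L_0$ & 0.707 & 0.425 & 0.242 & 0.125 & 0.060 & 0.027 & 0.012\\
$L_{1/2}$ & 0.745 & 0.433 & 0.231 & 0.113 & 0.052 & 0.023 & 0.010\\
$L_1$ & 0.778 & 0.456 & 0.237 & 0.113 & 0.051 & 0.022 & 0.009\\
\hline
\end{tabular}
\end{center}
The numbers in section \ref{fits} follow from these values, from (\ref{hom}),
and from the Euler--Maclaurin rule
$\int_0^\infty g\simeq\sum_{j\ge1}g(j)+g'(0)/12$, the exponentially small tails
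being extrapolated.

\end{document}
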